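\documentclass[12pt]{amsart}
\usepackage{amssymb, amsfonts, amsthm, amsmath}
\usepackage{enumerate}
\usepackage{hyperref}
\usepackage[letterpaper,margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Haus}{\mathcal{H}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\udim}{\overline{\dim}_H\,}
\numberwithin{equation}{section}

\begin{document}

\title[Optimal dimension bounds on monotone domains]{Optimal dimension bounds for caloric and harmonic measure on monotone domains}
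\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Badger and Genschaw bounded the parabolic Hausdorff dimension of caloric measure in $\RR^n\times\RR$ by $n+2-\beta_n$, and asked whether the best constant $\beta_n$ is Bourgain's constant $b_n$ for harmonic measure. We prove that, for every $n$, the best constant among domains that expand or shrink in time is exactly $b_n$. More generally, each direction in which a domain is monotone removes one variable from the extremal problem. No smoothness, thickness, or Wiener regularity is assumed.

This yields sharp theorems of Jones--Wolff type. Caloric measure has dimension at most $n+1$ on expanding or shrinking domains when $n\leq 2$, and for all $n$ on the region above a Lipschitz graph that moves arbitrarily in time. Harmonic measure has dimension at most $2$ on every domain in $\RR^3$ that is star-shaped or locally bounded by a continuous graph.

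The proofs rest on a description of the optimal constants over all domains: $2-\beta_n$ is the supremum of the orders to which a nonnegative subtemperature can vanish on a set of positive Riesz measure. It also gives exact formulas for $\beta_n$ and $b_n$ in terms of finite linear programs.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $\Omega\subset\RR^{n+1}=\RR^n\times\RR$ be a domain, and let $z=(X,t)\in\Omega$. The caloric measure $\omega^z_\Omega$ records where the graph of a Brownian motion, started at $X$ at time $t$ and run toward the past, first leaves $\Omega$. It plays the role for the heat equation that harmonic measure plays for Laplace's equation. We disregard any mass at infinity, and we measure sets with the parabolic distance
\[
\dist((X,t),(Y,s))=\max\{|X-Y|,|t-s|^{1/2}\},
\]
in which $\RR^{n+1}$ has dimension $n+2$. The \emph{upper Hausdorff dimension} $\udim\mu$ of a measure $\mu$ is the least dimension of a Borel set that carries $\mu$.

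This paper is about how large that dimension can be. Let $b_n$ be the largest number such that $\udim\omega_D\leq n-b_n$ for the harmonic measure of every domain $D\subset\RR^n$. Let $\beta_n$ be the largest number such that $\udim\omega^z_\Omega\leq n+2-\beta_n$ for every domain $\Omega\subset\RR^{n+1}$ and every pole. Half-spaces show that both constants are at most $1$. It is elementary that $b_1=1$, and $b_2=1$ is the theorem of Jones and Wolff \cite{JW}. We put $b_0=\beta_0=1$.

Badger and Genschaw \cite{BG} proved that caloric measure has a dimension gap on domains whose irregular boundary points form a polar set.\footnote{Their constant is defined with this hypothesis. Ours is defined without it, so it is at most theirs. We never use that it is positive.} They observed that cylinders give $\beta_n\leq b_n$ and asked whether equality holds \cite[Question 6.4]{BG}. We answer this for domains that are monotone in time, as part of a more general statement.

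An open set $\Omega$ is \emph{monotone in the direction} $e\neq0$ if $\Omega+he\subset\Omega$ for all $h\geq0$. It is \emph{monotone in time} if this holds for $e=(0,1)$ or for $e=(0,-1)$; that is, its time slices expand or shrink. It is \emph{monotone in $k$ space directions} if this holds for $k$ linearly independent vectors in $\RR^n\times\{0\}$. We say that $\Omega$ has such a property \emph{locally} if every boundary point has a neighborhood in which $\Omega$ coincides with an open set that has the property. The same terms apply to open subsets of $\RR^n$.

\begin{theorem}[optimal dimension bounds]\label{main}
Let $n\geq1$ and $0\leq k\leq n$.
\begin{enumerate}[(i)]
\item If a domain $\Omega\subset\RR^{n+1}$ is locally monotone in $k$ space directions, then $\udim\omega^z_\Omega\leq n+2-\beta_{n-k}$ for every $z\in\Omega$.
\item If $\Omega$ is locally monotone in time and in $k$ space directions simultaneously, then $\udim\omega^z_\Omega\leq n+2-b_{n-k}$ for every $z\in\Omega$.
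\item If a domain $D\subset\RR^n$ is locally monotone in $k$ directions, then its harmonic measure satisfies $\udim\omega_D\leq n-b_{n-k}$.
\end{enumerate}
None of these bounds can be lowered, for any $n$ and $k$.
\end{theorem}

\begin{corollary}[theorems of Jones--Wolff type]\label{cor}
The following bounds hold and are attained.
\begin{enumerate}[(i)]
\item If $n\leq2$ and $\Omega\subset\RR^{n+1}$ expands or shrinks in time, then $\udim\omega^z_\Omega\leq n+1$.
\item If $n\geq1$ and $\Omega=\{(X',X_n,t):X_n>f(X',t)\}$, where $f$ is upper semicontinuous and Lipschitz in $X'$ uniformly in $t$, then $\udim\omega^z_\Omega\leq n+1$.
\item If $D\subset\RR^3$ is locally the region above a continuous graph, or is star-shaped about one of its points, then $\udim\omega_D\leq2$.
\end{enumerate}
\end{corollary}

\begin{remark}[interpretation of Theorem \ref{main}]
The case $k=0$ of Theorem \ref{main}(ii) says that a boundary which only advances, or only recedes, cannot spread caloric measure beyond the extremal dimension for a boundary at rest. The complements of Root barriers \cite{Root} are domains of this kind.

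In Corollary \ref{cor}(ii), the boundary can have the full dimension $n+2$, because no modulus of continuity in time is imposed. For $n=1$, it covers the first passage of Brownian motion across an arbitrary continuous curve. Likewise, the boundaries in Corollary \ref{cor}(iii) can have dimension $3$. Thus Wolff's examples \cite{Wolff}, whose harmonic measure has dimension greater than $2$, have no counterpart among continuous graphs in $\RR^3$, however rough.
\end{remark}

Theorem \ref{main} comes from a description of the constants that involves no monotonicity. Write $L=\Delta_X-\partial_t$, and let $B(z,r)$ and $U(z,r)$ denote the closed and open parabolic balls.

\begin{definition}\label{d:profile}
Let $a>0$. A \emph{profile of order $a$} in an open set $V\subset\RR^{n+1}$ is a pair $(v,F)$ such that
\begin{itemize}
\item $v:V\to[0,1]$ is measurable, and the distribution $\sigma=Lv$ is a nonnegative measure;
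\item $F\subset V$ is compact and $\sigma(F)>0$;
\item for some $\rho_0>0$, we have $v\leq\rho^a$ a.e.\ on $B(z,\rho)$ whenever $z\in F$ and $0<\rho<\rho_0$.
\end{itemize}
The profile is \emph{stationary} if $V$ is the product of an open subset of $\RR^n$ with an interval and $v$ does not depend on $t$.
\end{definition}

\begin{theorem}[order of vanishing]\label{t:order}
For every $n\geq1$, the supremum of the orders of all profiles is $2-\beta_n$, and the supremum of the orders of stationary profiles is $2-b_n$.
\end{theorem}

The proof is quantitative. In Theorem \ref{t:formula} it gives exact formulas for $\beta_n$ and $b_n$ in terms of finite linear programs. As a result, every true inequality $\beta_n>c$ or $b_n>c$ can be certified by a finite computation, although such an inequality is a statement about all domains.

Let us place these results among earlier ones. Makarov \cite{Makarov} showed that harmonic measure on simply connected planar domains has dimension $1$, and Jones and Wolff \cite{JW} extended the upper bound to all planar domains. For $n\geq3$, Bourgain \cite{Bourgain} proved $b_n>0$ and Wolff \cite{Wolff} proved $b_n<1$. Explicit lower bounds were obtained in \cite{BG24,ABG}. Bounds independent of $n$ appear in \cite{CS,Universal}. In particular, Colbrook and Sadeghi \cite{CS} prove $b_3>45/49$ and $b_n>1-e^{-2}$ for all $n\geq 3$. With Theorem \ref{main}(ii), their result gives $\udim\omega^z_\Omega<n+1+e^{-2}$ on every expanding or shrinking domain.

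For the heat equation, Kaufman and Wu \cite{KW} showed that caloric measure can be singular on a $\mathrm{Lip}(1/2)$ graph; see also \cite{BH}. The upper bound is trivial there, since the graph itself has dimension $2$. We know of no earlier sharp upper bound for caloric measure on a class of domains with boundaries of full dimension.

The proof has two halves. In \S\ref{sec:lower}, we show that the Riesz measure of a profile on $F$ is absolutely continuous with respect to caloric measure for the complement of $F$. This is a parabolic form of a principle for subharmonic functions associated with Grishin; see \cite{Fuglede}.

In \S\ref{sec:upper}, we blow up a domain whose caloric measure has dimension greater than $n+a$ and obtain a profile of order $a$. The scales are selected in \S\ref{sec:gmt} by an averaged version of Pliss's lemma \cite{Pliss}, in the spirit of Furstenberg's magnification of measures \cite{Furstenberg}. Blow-ups of harmonic and caloric measure were used for two-phase problems in \cite{KPT,MP}, and the link between dimension and the decay of a potential is also the starting point of \cite{CS}. The new point is that a well-chosen blow-up both retains the dimension and turns monotonicity into translation invariance. The reason is that all powers $u^\theta$ of a bounded monotone function have locally finite variation along the direction of monotonicity.

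We emphasize what is not proved. We do not find the numerical value of $\beta_n$ for $n\geq1$, or of $b_n$ for $n\geq3$, and Theorem \ref{main} does not decide the question of \cite{BG} for domains that oscillate in time.

\section{Preliminaries I: geometric measure theory}\label{sec:gmt}

Constants $c$ and $C$ depend only on $n$, unless they carry a subscript. We write $|E|$ for Lebesgue measure and $E(R)=\{z:\dist(z,E)\leq R\}$. For a nonzero Radon measure $\mu$, the $5r$-covering lemma and the mass distribution principle give the familiar formula
\begin{equation}\label{e:localdim}
\udim\mu=\mu\text{-}\operatorname*{ess\,sup}_{z}\ \liminf_{r\to0}\frac{\log\mu(B(z,r))}{\log r}.
\end{equation}
We use the following consequences.
\begin{itemize}
\item If $\udim\mu>s$, then there is a compact set $F$ with $\mu(F)>0$ such that $\mu(B(z,r))\leq r^s$ for all $z\in F$ and all $r$ below a fixed radius.
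\item If $0\neq\nu\ll\mu$ and $\nu(B(z,r))\leq C_\nu r^s$ for all $z$ and $r$, then $\udim\mu\geq s$.
\item Taking the product with Lebesgue measure in a space variable raises the upper dimension by $1$. In the time variable, it raises it by $2$.
\end{itemize}

\begin{lemma}[average ratios]\label{l:ratio}
If $\mu$ and $\lambda$ are Radon measures, $P$ is a Borel set, and $R\geq r>0$, then
\[
\int_P\frac{\lambda(B(z,R))}{\mu(P\cap B(z,r))}\,d\mu(z)\leq C(R/r)^{n+2}\lambda(P(R)).
\]
\end{lemma}

\begin{proof}
By Fubini's theorem, it suffices to show for each $y$ that the integral of $1/\mu(P\cap B(z,r))$ over $z\in P\cap B(y,R)$ is at most $C(R/r)^{n+2}$. Partition $B(y,R)$ into that many Borel sets of diameter at most $r$. Each of them contributes at most $1$.
\end{proof}

The next statement finds small balls in which a definite fraction of the mass obeys a Frostman condition at every smaller scale.

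\begin{theorem}[good scales]\label{t:scales}
Let $\mu$ be a Radon measure such that $\mu(B(z,R))\leq C_\mu R^{n+2}$ for all $z$ and all $R\geq1$. Let $0<s\leq n+2$ and $0<\epsilon\leq1$. Suppose that $F$ is compact, $\mu(F)>0$, and
\begin{equation}\label{e:two-sided}
r^{n+2}\leq\mu(B(z,r))\leq r^{s+\epsilon}\quad\text{for all $z\in F$ and $0<r\leq r_0$}.
\end{equation}
Let $\lambda$ be a Radon measure on a neighborhood of $F$. Then there are radii $r_j\to0$, points $z_j$, and Borel sets $P_j$ with $z_j\in P_j\subset F\cap B(z_j,r_j)$, such that the following hold with $m_j=\mu(B(z_j,2r_j))$ and $K=C\epsilon^{-2}$:
\begin{enumerate}[(i)]
\item $m_j\leq K\mu(P_j)$;
\item $\mu(B(z,\rho))\leq Km_j\max\{(\rho/r_j)^{s},(\rho/r_j)^{2n+5}\}$ for all $z\in P_j$ and $\rho>0$;
\item $\sup_j\lambda(B(z_j,2r_j))/m_j<\infty$.
\end{enumerate}
\end{theorem}

\begin{proof}
For $z\in F$, put $M_j(z)=\mu(B(z,2^{-j}))$. Fix $j_0$ so large that $2^{-j_0}\leq r_0$ and $\mu(F(2^{1-j_0}))\leq2\mu(F)$.

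\emph{Smaller scales.} Let $d_j=\log_2(M_j/M_{j+1})\geq0$. By Lemma \ref{l:ratio}, $\int_F2^{d_j}\,d\mu\leq C\mu(F)$ for $j\geq j_0$. Hence
\begin{equation}\label{e:dj}
\int_Fd_j^2\,d\mu\leq C\mu(F).
\end{equation}
Define $g_j=\log_2M_j+sj$. By \eqref{e:two-sided}, $-(n+2)j\leq g_j\leq-\epsilon j$ for $j\geq j_0$. Put
\[
g_j^*=\max_{i\geq j}g_i\quad\text{and}\quad A_j=\{z\in F:g_j(z)=g_j^*(z)\}.
\]
Off $A_j$ we have $g_j^*=g_{j+1}^*$. On $A_j$ we have $g_j^*-g_{j+1}^*\leq g_j-g_{j+1}\leq d_j$. Summing in $j$ gives
\[
\epsilon J-(n+2)j_0\leq g^*_{j_0}-g_J^*\leq\sum_{j=j_0}^{J-1}d_j\chi_{A_j}\quad\text{on }F.
\]
Integrate over $F$, apply the Cauchy--Schwarz inequality and \eqref{e:dj}, and let $J\to\infty$. We find that $\mu(A_j)\geq2c\epsilon^2\mu(F)$ for infinitely many $j$. From now on, $j$ is one of these indices and $r_j=2^{-j}$. By the definition of $A_j$,
\begin{equation}\label{e:small}
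M_i(z)\leq2^{-(i-j)s}M_j(z)\quad\text{for all $z\in A_j$ and $i\geq j$}.
\end{equation}

\emph{Larger scales.} Let $S_j=\sum_{i\geq0}2^{-i(2n+5)}M_{j-i}/M_j$. Lemma \ref{l:ratio} gives
\[
\int_FS_j\,d\mu\leq C\sum_{i\geq0}2^{-i(n+3)}\mu(F(2^{i-j})).
\]
Since $\mu(F(2^i))=O(2^{i(n+2)})$, dominated convergence shows that the right side is at most $C\mu(F)$ for large $j$. By Chebyshev's inequality, the set
\[
A_j'=\{z\in A_j:S_j(z)\leq C\epsilon^{-2}\}
\]
has $\mu(A_j')\geq c\epsilon^2\mu(F)$, for a suitable $C$. At points of $A_j'$, the bound on $S_j$ and \eqref{e:small} give (ii) with $M_j(z)$ in place of $m_j$.

\emph{Choice of the center.} Multiplying $\lambda$ by a small positive constant, we may assume that $\lambda(F(2r_j))\leq\mu(F)$ for large $j$. Lemma \ref{l:ratio} gives
\[
\int_{A_j'}\frac{(\mu+\lambda)(B(z,2r_j))}{\mu(A_j'\cap B(z,r_j))}\,d\mu(z)\leq C\mu(F)\leq C\epsilon^{-2}\mu(A_j').
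\]
Choose $z_j\in A_j'$ at which the integrand is at most $C\epsilon^{-2}$, and let $P_j=A_j'\cap B(z_j,r_j)$. Then (i) and (iii) hold. So does (ii), because $M_j(z)\leq m_j$ for $z\in P_j$.
\end{proof}

\section{Preliminaries II: heat potential theory and caloric measure}\label{sec:heat}

The reflection $t\mapsto-t$ preserves dimensions and the classes of domains in Theorem \ref{main}. We apply it once and for all, so that Brownian motion runs toward the future.

Let $\xi_s$ be Brownian motion in $\RR^n$ with generator $\Delta$, started at $0$. From $z=(X,t)$, define the forward and backward processes
\[
Z_s=(X+\xi_s,t+s)\quad\text{and}\quad\widehat Z_s=(X+\xi_s,t-s).
\]
For a closed set $E$, let $T_E=\inf\{s>0:Z_s\in E\}$, and define $\widehat T_E$ in the same way from $\widehat Z$. If $\Omega$ is open and $z\in\Omega$, then
\[
\omega^z_\Omega(A)=\PP_z(T_{\Omega^c}<\infty,\ Z_{T_{\Omega^c}}\in A).
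\]
For fixed $A$, this is a continuous function of $z\in\Omega$, since it solves the adjoint heat equation. See \cite[Part 2, Chapter IX]{Doob}. We allow open sets to be disconnected.

Let $W(X,t)=(4\pi t)^{-n/2}e^{-|X|^2/4t}\chi_{\{t>0\}}$ and $G=e^{-t}W$. Then $(1-L)G=\delta_0$, $\int G=1$, and $G(z)\leq C\dist(z,0)^{-n}$. In particular, a finite measure $\lambda$ is determined by $G*\lambda$. For $\tau>0$, put
\[
\Pi_\tau f(X,t)=\int W(X-Y,\tau)f(Y,t-\tau)\,dY\quad\text{and}\quad G_\tau=G\chi_{\{t\leq\tau\}}.
\]
By the semigroup property, every measure $\lambda\geq0$ satisfies
\begin{equation}\label{e:semigroup}
G*\lambda=e^{-\tau}\Pi_\tau(G*\lambda)+G_\tau*\lambda\quad\text{everywhere}.
\end{equation}

The \emph{balayage} of $\lambda$ onto a closed set $E$ is the measure
\[
\lambda H_E(A)=\int\EE_z\big[e^{-T_E};Z_{T_E}\in A\big]\,d\lambda(z).
\]
The processes $Z$ and $\widehat Z$ are in duality with respect to Lebesgue measure, and $G$ is their $1$-potential density. Hunt's switching identity \cite[Theorem VI.1.16]{BlG} therefore applies. In integrated form it states that
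\begin{equation}\label{e:hunt}
G*(\lambda H_E)(z)=\EE_z\big[e^{-\widehat T_E}(G*\lambda)(\widehat Z_{\widehat T_E})\big]\quad\text{for every }z\in\RR^{n+1}.
\end{equation}

A fixed pole would destroy the monotonicity of the Green function, so we average over all poles.

\begin{definition}
For an open set $\Omega\subset\RR^{n+1}$, let
\[
\mu_\Omega=(\chi_\Omega\,dz)H_{\Omega^c}\quad\text{and}\quad u_\Omega(z)=\EE_z\big[1-e^{-\widehat T_{\Omega^c}}\big].
\]
\end{definition}

Note that $\mu_\Omega$ is carried by $\partial\Omega$ and that $0\leq u_\Omega\leq1$.

\begin{lemma}[averaged caloric measure]\label{l:basic}
Let $\Omega$ be open, and write $\mu=\mu_\Omega$ and $u=u_\Omega$.
\begin{enumerate}[(i)]
\item We have $u=G*\chi_\Omega-G*\mu$ everywhere, and $u=0$ a.e.\ on $\Omega^c$. Hence $Lu=\mu+u-\chi_\Omega$, and $\mu(B(z,R))\leq CR^{n+2}$ for $R\geq1$.
\item $\udim\mu=\sup_{z\in\Omega}\udim\omega^z_\Omega$.
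\item If $\Omega'$ and $N$ are open and $\Omega\cap N=\Omega'\cap N$, then $\mu|_N\ll\mu_{\Omega'}$.
\item If $\Omega=\Omega_0\times\RR^k$, the last factor being spatial, then $\udim\mu=\udim\mu_{\Omega_0}+k$. If $\Omega=D\times\RR$ with $D\subset\RR^n$, then $\udim\mu=2+\sup_{X\in D}\udim\omega^X_D$.
\item If $\Omega$ is monotone in the direction $e$, then $u(z+he)\geq u(z)$ for all $z$ and all $h\geq0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $E=\Omega^c$. By continuity of translations in $L^1_{\mathrm{loc}}$, there is a sequence $s\to0$ along which $\PP_z(Z_s\in E)\to1$ for a.e.\ $z\in E$. Thus $T_E=0$ almost surely from a.e.\ point of $E$, and the same is true of $\widehat T_E$. It follows that $u=0$ a.e.\ on $E$ and that the balayage of Lebesgue measure is $\mu+\chi_E\,dz$. Now \eqref{e:hunt} gives $G*\mu+G*\chi_E=1-u$. Since $G*\mu\leq1$, unit balls have bounded $\mu$ measure. This proves (i).

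By continuity in the pole, $\mu(A)=0$ if and only if $\omega^z_\Omega(A)=0$ for all $z\in\Omega$. It is enough to test a countable dense set of poles, and (ii) follows.

For (iii), let $A\subset N$ satisfy $\mu_{\Omega'}(A)=0$. Then $\omega^y_{\Omega'}(A)=0$ for all $y\in\Omega'$. A path that first leaves $\Omega$ at a point of $A$ stays in $N\cap\Omega$ from some rational time $q$ until its exit. Restarted at time $q$, it first leaves $\Omega'$ at the same point. By the Markov property, this event has probability zero for each $q$.

In the first case of (iv), $\mu$ is the product of $\mu_{\Omega_0}$ with Lebesgue measure. In the second, it is the product of $dt$ with the measure $\int_D\EE[e^{-T};X+\xi_T\in\cdot\,]\,dX$, where $T$ is the exit time from $D$. The argument for (ii) applies to this measure too. Now use \eqref{e:localdim}.

Finally, if a path stays in $\Omega$, then so does its translate by $he$. This gives (v).
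\end{proof}

Irregular boundary points can carry caloric measure. The next lemma shows that they play no role above dimension $n$, which is why we need no regularity hypothesis.

\begin{lemma}[regular points]\label{l:regular}
Let $\nu$ be a finite measure carried by a compact set $F$. Suppose that $\nu(B(z,r))\leq C_\nu r^s$ for all $z$ and $r$, where $s>n$. Then $\nu H_F=\nu$, and $T_F=\widehat T_F=0$ almost surely from $\nu$-a.e.\ point.
\end{lemma}

\begin{proof}
The contribution of $B(z,r)$ to $f(z)=G*\nu(z)$ is $O(r^{s-n})$, uniformly in $z$. Hence $f$ is bounded and continuous. It solves $Lf=f$ off $F$, and $L$ is the generator of $\widehat Z$. Let $\tau_\delta=\inf\{q\geq\delta:\widehat Z_q\in F\}$. Optional stopping gives
\[
\EE_z\big[e^{-\tau_\delta}f(\widehat Z_{\tau_\delta})\big]=e^{-\delta}\,\EE_z f(\widehat Z_\delta).
\]
As $\delta\to0$, we have $\tau_\delta\downarrow\widehat T_F$. By \eqref{e:hunt}, the identity becomes $G*(\nu H_F)=G*\nu$. Thus $\nu H_F=\nu$. Comparing total masses shows that $T_F=0$ almost surely from $\nu$-a.e.\ point. Reflect time to obtain the statement for $\widehat T_F$.
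\end{proof}

\begin{lemma}[growth estimate]\label{l:growth}
Let $\mu=\mu_\Omega$ and $u=u_\Omega$. Let $1\leq a\leq2$, $r>0$, and $A\geq r^2$, and put
\[
\phi(\rho)=A\max\{(\rho/r)^a,(\rho/r)^{n+5}\}.
\]
If $u(z)=0$ and $\mu(B(z,\rho))\leq\rho^n\phi(\rho)$ for all $\rho>0$, then $\sup_{B(z,\rho)}u\leq C\phi(\rho)$ for all $\rho>0$.
\end{lemma}

\begin{proof}
Write $z=(X,t)$ and $M(\rho)=\sup_{B(z,\rho)}u$. We have $\rho^2\leq\phi(\rho)$. Also $\phi(2^{-i}\rho)\leq2^{-i}\phi(\rho)$ and $\phi(2^i\rho)\leq2^{i(n+5)}\phi(\rho)$ for $i\geq0$. In particular, $M(\rho)\leq1\leq\phi(\rho)$ when $\rho\geq1$.

Suppose that $\rho\leq1$. By Lemma \ref{l:basic}(i) and \eqref{e:semigroup},
\begin{equation}\label{e:rep}
u=e^{-\tau}\Pi_\tau u+G_\tau*\chi_\Omega-G_\tau*\mu.
\end{equation}
Evaluate this at $z$ with $\tau=2\rho^2$ and sum over dyadic annuli. At distances comparable to $2^{-i}\rho$, the kernel $G_\tau$ is at most $C(2^{-i}\rho)^{-n}$. At distances comparable to $2^i\rho$, it is at most $C(2^i\rho)^{-n}e^{-c4^i}$. Hence
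\begin{equation}\label{e:mean}
\Pi_{2\rho^2}u(z)\leq e^2\,G_{2\rho^2}*\mu(z)\leq C\phi(\rho).
\end{equation}

Now take $(X',t')\in B(z,\rho)$ and apply \eqref{e:rep} with $\tau=t'-t+2\rho^2\in[\rho^2,3\rho^2]$. We obtain
\[
u(X',t')\leq\int W(X'-Y,\tau)\,u(Y,t-2\rho^2)\,dY+3\rho^2.
\]
Fix an integer $l\geq2$. Where $|Y-X|\leq2^l\rho$, the kernel is at most $C_lW(X-Y,2\rho^2)$. For $i>l$, its integral over $2^{i-1}\rho<|Y-X|\leq2^i\rho$ is at most $Ce^{-c4^i}$. Together with \eqref{e:mean}, this gives
\[
M(\rho)\leq C_l\,\phi(\rho)+C\sum_{i>l}e^{-c4^i}M(2^i\rho).
\]
Choose $l=l(n)$ so that $C\sum_{i>l}e^{-c4^i}2^{i(n+5)}\leq1/2$. For $\delta>0$, the finite number $S_\delta=\sup_\rho M(\rho)/(\phi(\rho)+\delta)$ then satisfies $S_\delta\leq C+S_\delta/2$. Let $\delta\to0$.
\end{proof}

\begin{lemma}[singularity]\label{l:singular}
If $\mu=\mu_\Omega$, then $\mu(B(z,r))/r^{n+2}\to\infty$ as $r\to0$ for $\mu$-a.e.\ $z$.
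\end{lemma}

\begin{proof}
By differentiation along parabolic dyadic cubes, it suffices to prove that $\mu$ is singular with respect to Lebesgue measure. Suppose not, and let $u=u_\Omega$. By Lebesgue's differentiation theorem and Lemma \ref{l:basic}(i), there are $A\geq1$ and a compact set $F\subset\partial\Omega\cap\{u=0\}$ with $|F|>0$ such that
\[
A^{-1}\min\{\rho,1\}^{n+2}\leq\mu(B(z,\rho))\leq A\rho^{n+2}\quad\text{for all $z\in F$ and $\rho>0$}.
\]
Lemma \ref{l:growth}, with $a=2$ and $r=1$, gives $u\leq CA\dist(\cdot,F)^2$ near $F$.

Let $z$ be a density point of $F$. Then $\sup_{B(z,\rho)}u=o(\rho^2)$ and $|\Omega\cap B(z,\rho)|=o(\rho^{n+2})$. Testing the equation for $u$ against a bump function yields
\[
\mu(B(z,\rho/2))\leq C\rho^n\sup_{B(z,\rho)}u+|\Omega\cap B(z,\rho)|=o(\rho^{n+2}).
\]
This is a contradiction.
\end{proof}

\section{Profiles and lower dimension bound}\label{sec:lower}

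A profile need not be a temperature off $F$, and $F$ may carry only a small part of its Riesz measure. Nevertheless, every profile gives rise to a domain whose caloric measure has large dimension.

\begin{theorem}[from profiles to domains]\label{t:lower}
Let $(v,F)$ be a profile of order $a$, and let $\sigma=Lv$. Then $\sigma|_F\ll\mu_{F^c}$ and $a\leq2-\beta_n$. If the profile is stationary, then $a\leq2-b_n$.
\end{theorem}

\begin{proof}
Put $\nu=\sigma|_F$. Testing $Lv=\sigma$ against bump functions gives $\sigma(B(z,\rho))\leq C_a\rho^{n+a}$ for $z\in F$ and small $\rho$. Thus Lemma \ref{l:regular} applies, and $\nu H_F=\nu$.

Choose $\psi\in C_c^\infty(V)$ with $\psi\geq0$ and $\psi=1$ near $F$, and let $w=\psi v$. Locally, $v$ is a temperature minus the heat potential of a finite measure, so $\nabla_Xv\in L^1_{\mathrm{loc}}(V)$. Therefore
\[
(L-1)w=\psi\sigma+f,\quad\text{where }f=2\nabla_X\psi\cdot\nabla_Xv+v(L\psi-\psi)\in L^1.
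\]
Since $v=0$ a.e.\ on $F$, also $f=0$ a.e.\ on $F$. Define the finite measures $\lambda=f^-\,dz$ and $\sigma'=\psi\sigma+f^+\,dz$. Then $\sigma'\geq\nu$, $\lambda\ll\chi_{F^c}\,dz$, and
\begin{equation}\label{e:potentials}
G*\lambda=w+G*\sigma'\quad\text{a.e.}
\end{equation}

Apply the operator $\tau^{-1}\int_0^\tau e^{-s}\Pi_s\,ds$ to \eqref{e:potentials}. This operator ignores null sets. As $\tau\to0$, the two potentials are recovered at every point, by \eqref{e:semigroup} and monotone convergence. The term coming from $w$ tends to $0$ at every point of $F$, by Definition \ref{d:profile}. Hence $G*\lambda=G*\sigma'$ everywhere on $F$.

Because $F$ is closed, $\widehat Z_{\widehat T_F}\in F$ whenever $\widehat T_F<\infty$. It follows from \eqref{e:hunt} that $G*(\lambda H_F)=G*(\sigma'H_F)$. Therefore
\[
\nu=\nu H_F\leq\sigma'H_F=\lambda H_F\ll\mu_{F^c}.
\]
The mass distribution principle gives $\udim\mu_{F^c}\geq n+a$. On the other hand, $\udim\mu_{F^c}\leq n+2-\beta_n$ by Lemma \ref{l:basic}(ii), since each pole lies in a component of $F^c$.

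Now suppose that $v=v_0(X)$ on $V=D_0\times I$. Let $F_0\subset D_0$ be the projection of $F$. Then $(v_0,F_0\times[-1,1])$ is a profile of order $a$ in $D_0\times\RR$. The complements of $F_0\times[-1,1]$ and $F_0\times\RR$ coincide in $\{|t|<1\}$. By what we just proved and Lemma \ref{l:basic}(iii), the restriction of $Lv_0$ to $F_0\times(-1,1)$ is absolutely continuous with respect to $\mu_{F_0^c\times\RR}$. This restriction is nonzero. Thus, by Lemma \ref{l:basic}(iv),
\[
n+a\leq\udim\mu_{F_0^c\times\RR}\leq n+2-b_n.\qedhere
\]
\end{proof}

\section{Blow-ups and upper dimension bound}\label{sec:upper}

The following theorem is the heart of the paper.

\begin{theorem}[from domains to profiles]\label{t:blowup}
There is $\gamma_n>0$ with the following property. Let $\Omega\subset\RR^{n+1}$ be open, let $a\geq1$ and $\epsilon>0$, and suppose that $\udim\mu_\Omega>n+a+\epsilon$. Then there is a profile $(v,F_\infty)$ of order $a$ in $U(0,2)$, with $\rho_0=1$, such that
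\[
F_\infty\subset B(0,1)\quad\text{and}\quad(Lv)(F_\infty)\geq\gamma_n\epsilon^4.
\]
Moreover, if $\Omega$ is monotone in finitely many given directions, each of which is a space direction or is parallel to the time axis, then $v$ can be chosen so that $\partial_ev=0$ for each of these directions $e$.
\end{theorem}

\begin{proof}
Write $\mu=\mu_\Omega$ and $u=u_\Omega$. Note that $a+\epsilon<2$.

\emph{Choice of scales.} By \eqref{e:localdim}, there is a compact set $F\subset\partial\Omega$ with $\mu(F)>0$ such that
\begin{equation}\label{e:upperF}
\mu(B(z,r))\leq r^{n+a+\epsilon}\quad\text{for all $z\in F$ and $r\leq r_0$}.
\end{equation}
Lemma \ref{l:regular}, applied to $\mu|_F$, shows that $u=0$ at $\mu$-a.e.\ point of $F$. By Lemma \ref{l:singular} and Egorov's theorem, we may shrink $F$ so that $u=0$ on $F$ and
\begin{equation}\label{e:lowerF}
\inf_{z\in F}\mu(B(z,r))/r^{n+2}\to\infty\quad\text{as }r\to0.
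\end{equation}

Fix $0<\theta<1$ such that $(1-\theta)(1+\epsilon)>1$. If $e$ is one of the given directions, then $u^\theta$ is bounded and nondecreasing along $e$, by Lemma \ref{l:basic}(v). Thus $\partial_e(u^\theta)$ is a nonnegative Radon measure. Let $\lambda$ be the sum of these measures, or $\lambda=0$ if no directions are given.

Apply Theorem \ref{t:scales} with $s=n+a$. We obtain $z_j=(X_j,t_j)$, $r_j$, $P_j$, $m_j$, and $K=C\epsilon^{-2}$. Put $A_j=m_jr_j^{-n}$. By \eqref{e:upperF} and \eqref{e:lowerF},
\begin{equation}\label{e:Aj}
r_j^2/A_j\to0\quad\text{and}\quad A_j\leq Cr_j^{1+\epsilon}\text{ for large }j.
\end{equation}

\emph{Passage to the limit.} For large $j$, Lemma \ref{l:growth} applies at every $z\in P_j$, with $r=r_j$ and $A=KA_j$. Hence there is $K'=C\epsilon^{-2}$ such that
\begin{equation}\label{e:ubound}
\sup_{B(z_j,2r_j)}u\leq K'A_j\quad\text{and}\quad\sup_{B(z,\rho r_j)}u\leq K'A_j\rho^a\quad(z\in P_j,\ 0<\rho\leq1).
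\end{equation}
Let $\Phi_j(X,t)=(X_j+r_jX,\,t_j+r_j^2t)$. On $U(0,2)$, define
\[
v_j=\frac{u\circ\Phi_j}{K'A_j},\qquad\sigma_j(E)=\frac{\mu(\Phi_j(E))}{K'm_j},\qquad F_j=\overline{\Phi_j^{-1}(P_j)}.
\]
Then $0\leq v_j\leq1$, and $v_j\leq\rho^a$ on $U(z,\rho)$ for $z\in F_j$ and $\rho\leq1$. The measures $\sigma_j$ have mass at most $1/K'$, and $\sigma_j(F_j)\geq1/(KK')$ by Theorem \ref{t:scales}(i). Finally, by Lemma \ref{l:basic}(i),
\[
Lv_j=\sigma_j+\frac{r_j^2}{K'A_j}(u-\chi_\Omega)\circ\Phi_j.
\]
The last term tends to $0$ uniformly, by \eqref{e:Aj}.

Pass to a subsequence along which $v_j\to v$ weak-$*$ in $L^\infty$, $\sigma_j\to\sigma$ weakly, and $F_j\to F_\infty\subset B(0,1)$ in the Hausdorff distance. Then $Lv=\sigma$, and $v\leq\rho^a$ a.e.\ on $B(z,\rho)$ for $z\in F_\infty$ and $\rho<1$. Every compact neighborhood of $F_\infty$ contains $F_j$ for large $j$. Hence $\sigma(F_\infty)\geq1/(KK')=\gamma_n\epsilon^4$.

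\emph{Monotonicity becomes invariance.} Let $e$ be one of the given directions. Put $\kappa=1$ if $e$ is a space direction and $\kappa=2$ otherwise. For $0\leq p\leq q\leq M$, we have
\[
q-p\leq\theta^{-1}M^{1-\theta}(q^\theta-p^\theta).
\]
Taking difference quotients and using \eqref{e:ubound}, we obtain
\[
0\leq\partial_eu\leq\theta^{-1}(K'A_j)^{1-\theta}\lambda\quad\text{as measures on }U(z_j,2r_j).
\]
By Theorem \ref{t:scales}(iii), $\lambda(B(z_j,2r_j))=O(m_j)=O(A_jr_j^n)$. Rescaling and using \eqref{e:Aj},
\begin{equation}\label{e:variation}
\begin{split}
(\partial_ev_j)(U(0,2))&=\frac{r_j^{\kappa-n-2}}{K'A_j}\,(\partial_eu)(U(z_j,2r_j))\\
&=O\big(r_j^{\kappa-2}A_j^{1-\theta}\big)=O\big(r_j^{(1-\theta)(1+\epsilon)-1}\big).
\end{split}
\end{equation}
This tends to $0$ by the choice of $\theta$. Therefore $\partial_ev=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:order}]
Theorem \ref{t:lower} bounds the orders from above. The function $\max\{X_n,0\}$ gives a stationary profile of order $1$ near the origin. If $1\leq a<2-\beta_n$, then Theorem \ref{t:blowup} applies to some domain and gives a profile of order $a$. If $1\leq a<2-b_n$, then by Lemma \ref{l:basic}(iv) it applies to some cylinder $D\times\RR$. A cylinder is monotone in time, so the resulting profile is stationary.
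\end{proof}

We can now prove the main theorem.

\begin{proof}[Proof of Theorem \ref{main}]
We bound $\udim\mu_\Omega$, which suffices by Lemma \ref{l:basic}(ii). Cover $\partial\Omega$ by countably many neighborhoods in which $\Omega$ coincides with a monotone set. By Lemma \ref{l:basic}(iii), we may assume that $\Omega$ is an open set with the stated monotonicity globally. All the asserted bounds in (i) and (ii) are at least $n+1$. So suppose that $\udim\mu_\Omega>n+a$ with $a\geq1$, and let $(v,F_\infty)$ be the profile given by Theorem \ref{t:blowup}.

After a rotation, write $X=(X',X'')\in\RR^{n-k}\times\RR^k$, where the $k$ space directions span the second factor. Since $U(0,2)$ is convex, $v(X,t)=v'(X',t)$ a.e.\ for some function $v'$. The measure $Lv$ is the product of $\sigma'=Lv'$ with Lebesgue measure in $X''$. Let $F'$ be the projection of $F_\infty$ to the variables $(X',t)$. Then $\sigma'(F')>0$, and $v'\leq\rho^a$ a.e.\ on $B(z',\rho)$ for $z'\in F'$ and $\rho<1$.

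If $k<n$, then $(v',F')$ is a profile of order $a$ in $\RR^{n-k}\times\RR$. Theorem \ref{t:lower} gives $a\leq2-\beta_{n-k}$. Under the hypothesis of (ii), this profile is stationary, and so $a\leq2-b_{n-k}$. Letting $a$ increase to $\udim\mu_\Omega-n$ proves (i) and (ii).

If $k=n$, then $v'$ depends only on $t$ and $\sigma'=-\partial_tv'$. Thus $v'$ is nonnegative and nonincreasing. Let $t_0=\min F'$. For every $\rho<1$, we have $v'\leq\rho^a$ a.e.\ on $(t_0-\rho^2,4)$. Hence $\sigma'(F')\leq\rho^a$ for every $\rho<1$, which contradicts $\sigma'(F')>0$. Therefore $\udim\mu_\Omega\leq n+1$ in this case.

Part (iii) follows by applying (ii) to $D\times\RR$ and using Lemma \ref{l:basic}(iv).

It remains to check optimality. For $k<n$, consider the products $\Omega_0\times\RR^k$ in (i), $D_0\times\RR^k\times\RR$ in (ii), and $D_0\times\RR^k$ in (iii). Here $\Omega_0\subset\RR^{n-k}\times\RR$ and $D_0\subset\RR^{n-k}$ are arbitrary domains. By Lemma \ref{l:basic}(ii) and (iv), their dimensions come arbitrarily close to the stated bounds. For $k=n$, the half-space $\{X_n>0\}$ attains the bounds.
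\end{proof}

The same argument handles monotonicity along rays.

\begin{proposition}[star-shaped domains]\label{p:star}
If $D\subset\RR^n$ is star-shaped about one of its points, then $\udim\omega_D\leq n-b_{n-1}$.
\end{proposition}

\begin{proof}
Let the center be $0\in D$, and put $\Omega=D\times\RR$. The function $u=u_\Omega$ depends only on $X$. For $0<q\leq1$, we have $qD\subset D$ and $1-e^{-q^2T}\geq q^2(1-e^{-T})$. Brownian scaling therefore gives $u(qX)\geq q^2u(X)$. Thus $\tilde u=|X|^{-2}u$ is nonincreasing along rays from the origin, and
\[
\lambda=-X\cdot\nabla_X(\tilde u^\theta)
\]
is a nonnegative Radon measure on $\{X\neq0\}$, which is a neighborhood of $\partial\Omega$.

Suppose that $\udim\mu_\Omega>n+a$ with $a\geq1$. Run the proof of Theorem \ref{t:blowup} with this $\lambda$, and pass to a subsequence along which $X_j\to X_\infty\neq0$. The computation \eqref{e:variation}, applied to $\tilde u$ with $\kappa=1$, shows that the measures
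\[
(X_j+r_jX)\cdot\nabla_X\big(|X_j+r_jX|^{-2}v_j\big)
\]
tend to $0$ in total variation on $U(0,2)$. The coefficients converge smoothly, so $X_\infty\cdot\nabla_Xv=0$. Also $v$ is independent of $t$. We finish as in the proof of Theorem \ref{main}, with $k=1$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Part (i) is Theorem \ref{main}(ii) with $k=0$, because $b_1=b_2=1$.

The domain in (ii) is monotone in every space direction sufficiently close to the positive $X_n$-axis. Thus Theorem \ref{main}(i) applies with $k=n$.

For (iii), a continuous function on a closed disc extends continuously to the plane. Hence a domain locally bounded by continuous graphs is locally monotone in one direction. Apply Theorem \ref{main}(iii) or Proposition \ref{p:star}, together with $b_2=1$.

Half-spaces attain all three bounds.
\end{proof}

\section{Bourgain constants for harmonic and caloric measures}\label{sec:constants}

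We return to arbitrary domains. The bound $\gamma_n\epsilon^4$ in Theorem \ref{t:blowup} does not depend on the domain, and this allows us to discretize the search for profiles.

For $0<h\leq1/4$, let $\Lambda_h=h\ZZ^n\times h^2\ZZ$, and define
\[
L_hf(X,t)=\sum_{i=1}^n\frac{f(X+he_i,t)+f(X-he_i,t)-2f(X,t)}{h^2}-\frac{f(X,t)-f(X,t-h^2)}{h^2}.
\]
For $a\geq1$, let $\Theta_n(a,h)$ be the maximum of
\[
h^{n+2}\sum_{z\in S}L_hf(z)
\]
over all nonempty sets $S\subset\Lambda_h\cap B(0,5/4)$ and all functions $f:\Lambda_h\cap B(0,7/4)\to[0,1]$ such that
\[
f\leq\big(\dist(\cdot,S)+2h^{1/5}\big)^a\quad\text{and}\quad L_hf\geq-h\text{ on }\Lambda_h\cap B(0,3/2).
\]
Define $\Theta_n^*(a,h)$ in the same way, using only functions $f$ that are independent of $t$. Both quantities are nonnegative. Each is the largest value of finitely many finite linear programs, one for each $S$.

\begin{theorem}[formulas for the optimal constants]\label{t:formula}
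For every $n\geq1$, there is a constant $C_n$ such that
\begin{align*}
2-\beta_n&=\inf_{a,h}\Big\{a+C_n\big(\Theta_n(a,h)+h\big)^{1/4}\Big\},\\
2-b_n&=\inf_{a,h}\Big\{a+C_n\big(\Theta^*_n(a,h)+h\big)^{1/4}\Big\},
\end{align*}
where $a\geq1$ and $0<h\leq1/4$ range over rational numbers.
\end{theorem}

\begin{proof}
We first show that every term in the first infimum is at least $2-\beta_n$. By enlarging $C_n$, we may assume that $h$ is small in terms of $n$. Suppose that $2-\beta_n>a+\epsilon$ with $\epsilon>0$. Let $(v,F_\infty)$ be given by Theorem \ref{t:blowup}, and put $\sigma=Lv$.

Fix a smooth function $\eta\geq0$ supported in $B(0,1)$ with $\int\eta=1$. Let $\delta=h^{1/5}$ and $\eta_\delta(X,t)=\delta^{-n-2}\eta(X/\delta,t/\delta^2)$. Define
\[
f=v*\eta_\delta\quad\text{and}\quad S=\Lambda_h\cap F_\infty(\delta).
\]
Then $0\leq f\leq1$ and
\[
f\leq(\dist(\cdot,F_\infty)+\delta)^a\leq(\dist(\cdot,S)+2\delta)^a.
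\]
Moreover, $Lf=\sigma*\eta_\delta\geq0$, and Taylor's theorem gives $|L_hf-Lf|\leq Ch^2\delta^{-4}\leq h$. Thus $(f,S)$ is admissible. Since $h/\delta$ is small, the Riemann sum $h^{n+2}\sum_{z\in S}\eta_\delta(z-y)$ is at least $1/2$ for every $y\in F_\infty$. Therefore
\[
\Theta_n(a,h)\geq\tfrac12\sigma(F_\infty)-Ch\geq\tfrac12\gamma_n\epsilon^4-Ch.
\]
Hence $\epsilon\leq C_n(\Theta_n(a,h)+h)^{1/4}$, as required.

For the reverse inequality, it suffices to prove that $\Theta_n(a,h)\to0$ as $h\to0$ whenever $a>2-\beta_n$. Suppose that $\Theta_n(a,h)\geq c_0>0$ along a sequence $h\to0$, with maximizers $(f_h,S_h)$. Extend $f_h$ to be constant on lattice cells. After passing to a subsequence, $f_h\to v$ weak-$*$ in $L^\infty(U(0,3/2))$, and $S_h\to F\subset B(0,5/4)$ in the Hausdorff distance. Summation by parts shows that the nonnegative measures
\[
h^{n+2}\sum_{z\in\Lambda_h\cap B(0,3/2)}(L_hf_h(z)+h)\,\delta_z
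\]
converge to $Lv$ in $U(0,3/2)$, as distributions and hence weakly. Consequently $Lv\geq0$ and $(Lv)(F)\geq c_0$. Also $v\leq\dist(\cdot,F)^a$ a.e. Thus $(v,F)$ is a profile of order $a$, contradicting Theorem \ref{t:lower}.

Both arguments preserve independence of $t$. The formula for $b_n$ follows by using stationary profiles throughout.
\end{proof}

\begin{remark}[finite certificates]
For rational $a$ and $h$, the linear programs have algebraic coefficients and can be solved exactly. All constants in the proofs can be tracked, so $C_n$ is effective. Enumerating the pairs $(a,h)$ therefore produces rigorous lower bounds for $\beta_n$ and $b_n$ whose suprema are the true values. We prove no rate of convergence, and we do not claim that the computation is practical.
\end{remark}

For $n\geq4$, the examples showing that $n-b_{n-1}$ is optimal in Theorem \ref{main}(iii) have vertical walls. Also, Corollary \ref{cor} concerns dimension and not Hausdorff measure. We close with the corresponding questions.

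\begin{question}
For $n\geq4$, can the harmonic measure of the region above a continuous graph in $\RR^n$ have dimension arbitrarily close to $n-b_{n-1}$? In Corollary \ref{cor}(iii), is harmonic measure carried by a set of $\sigma$-finite $\Haus^2$ measure?
\end{question}

\end{document}
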